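\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thmb}{Theorem}
\renewcommand{\thethmb}{\Alph{thmb}}
\newtheorem{corb}[thmb]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Diff}{Diff}

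\title{Gorenstein models of Fano fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a fibration over a curve whose generic fiber is a canonical
Gorenstein Fano variety of dimension at most $3$ has a model with canonical
Gorenstein singularities and relatively ample anticanonical class. This holds
over any field of characteristic $0$ and equivariantly for any finite group.
In particular, it applies to del Pezzo fibrations of all degrees. In every
relative dimension at least $4$ the statement is false, even over $\CC$ and
for the trivial group.
\end{abstract}

\maketitle

\section*{Introduction}

The Minimal Model Program (MMP) replaces a uniruled variety by a fibration in
Fano varieties. The total space of this fibration may have singular points of
large index even when the generic fiber is non-singular. One would like to
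remove such points by birational transformations that do not change the
generic fiber. For the study of finite groups of birational automorphisms,
and of varieties over non-closed fields, these transformations should be
defined over the ground field and should commute with a given finite
group~$G$.

For three-dimensional conic bundles this was done by Sarkisov \cite{Sa}, and
equivariantly by Avilov \cite{Av}. For del Pezzo fibrations over a curve the
following is known.
\begin{itemize}
\item Over $\CC$ and without a group action, Corti \cite{Co} constructed
terminal models with integral fibers, of index $1$ in degree at least $3$ and
of index at most $2$ in degree $2$. Gorenstein anticanonical models are an
intermediate step of his construction. Koll\'ar \cite{Ko97} gave another
approach for cubic surfaces.
\item Over an algebraically closed field and without a group action, Abban,
Fedorchuk and Krylov \cite{AFK} constructed terminal models of index dividing
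$6$ in degree $1$, as conjectured by Corti.
\item Over any field of characteristic $0$ and for any $G$, Loginov \cite{Lo}
constructed canonical Gorenstein models when the generic fiber is non-singular
of degree $1$ and has invariant Picard rank $1$.
\end{itemize}

We extend Loginov's theorem to all degrees and to fibrations in Fano
threefolds, with no condition on the Picard group, and we show that it does
not extend to any higher relative dimension. The terminology is fixed in
\S\ref{s1}.

\begin{thmb}\label{thmA}
Let $k$ be a field of characteristic $0$ and let $G$ be a finite group. Let
$\pi\colon X\to C$ be a $G$-morphism from a normal projective variety onto a
non-singular projective curve. Suppose that the generic fiber $X_\eta$ is a
Fano variety of dimension $n\le 3$ with canonical Gorenstein singularities.
Then there are a projective $G$-morphism $\sigma\colon Y\to C$ and a
birational $G$-map $\chi\colon X\dashrightarrow Y$ over $C$ such that
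\begin{enumerate}
\item $\chi$ is an isomorphism on the generic fibers,
\item $Y$ has canonical Gorenstein singularities,
\item $-K_Y$ is $\sigma$-ample,
\item for a sufficiently ample divisor $A$ on $C$, the system
$|-K_Y+\sigma^*A|$ has a normal member with canonical singularities.
\end{enumerate}
\end{thmb}

Note that (1)--(3) force $X_\eta$ to be a canonical Gorenstein Fano variety.
For $n=3$ the theorem appears to be new even when $k=\CC$ and $G$ is trivial.

\begin{corb}\label{corB}
In Theorem \ref{thmA}, suppose that $X_\eta$ is non-singular. For example,
$\pi$ may be a $G\QQ$-del Pezzo fibration of any degree.
\begin{enumerate}
\item There is a $G\QQ$-factorial terminal Gorenstein $G$-model of $X_\eta$
whose anticanonical class is nef and big over $C$.
\item If $X_\eta$ is a del Pezzo surface of degree $1$, then all geometric
fibers of $\sigma$ are reduced and irreducible. If moreover $\Pic(X_\eta)^G$
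has rank $1$, then $Y$ is $G\QQ$-factorial.
\end{enumerate}
\end{corb}

Part (2) recovers the main theorem of \cite{Lo}, with $\QQ$-factoriality
understood equivariantly. In degree $2$ one can no longer ask for reduced
fibers, see Remark \ref{r-double}. Also, ``canonical'' cannot be replaced by
``terminal'' in Theorem \ref{thmA}(2), by \cite[Theorem 1.18]{Co}. Finally,
the bound on $n$ is optimal.

\begin{thmb}\label{thmC}
For every $n\ge 4$ there is a non-singular Fano variety of dimension $n$ over
$\CC(t)$ that has no model over $\PP^1$ with canonical Gorenstein
singularities and relatively ample anticanonical class.
\end{thmb}

The passage from a canonical pair $(X,|-K_X|)$ to a Gorenstein model by means
of the MMP is due, for threefolds, to Alexeev \cite{Al} and Corti
\cite[\S3]{Co}. It is also the method of \cite{Lo}, where the base point of
the anticanonical pencil is used to produce such a pair. We produce the pair
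by choosing a suitable lattice in $H^0(X_\eta,-K_{X_\eta})$. Optimizing over
lattices is an idea of \cite{Ko97} and \cite{AFK}, where a discriminant is
minimized. Here we use instead an adjoint operation on pairs of lattices.

The paper is organized as follows. In \S\ref{s1} we collect definitions and
known results. In \S\ref{s2} we introduce lattices and prove a boundedness
lemma. In \S\ref{s3} we prove a non-vanishing statement and deduce from it,
in Theorem \ref{t-lattice}, that an invariant canonical lattice exists. In
\S\ref{s4} we build a Gorenstein model from such lattices, which proves
Theorem \ref{thmA} and Corollary \ref{corB}. Theorem \ref{thmC} is proved in
\S\ref{s5}.

\section{Preliminaries}\label{s1}

The ground field has characteristic $0$, and varieties are geometrically
integral. We follow \cite{KM} for singularities of pairs. The discrepancy of
a divisor $E$ over a variety $W$ is denoted by $a(E,W)$. It is zero if $E$
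lies on $W$. We use inversion of adjunction in the plt form \cite[5.50]{KM}
and in the log canonical (lc) form \cite{Ka}. A $G$-variety is
\emph{$G\QQ$-factorial} if its invariant Weil divisors are $\QQ$-Cartier.

\begin{defin}
A \emph{model} of $X_\eta$ is a normal variety $Y$, projective over $C$,
together with an isomorphism $Y_\eta\simeq X_\eta$. It is a \emph{$G$-model}
if the action of $G$ on $X_\eta$ extends to $Y$. It is a \emph{Gorenstein
model} if $Y$ is canonical and $-K_Y$ is Cartier and ample over $C$.
\end{defin}

Canonical singularities are Cohen--Macaulay, so a Gorenstein model is indeed
a Gorenstein variety. A prime divisor is \emph{horizontal} if it dominates
$C$, and \emph{vertical} otherwise.

Put $\Omega=\bigwedge^{n+1}\operatorname{Der}_k k(X)$. This is the space of
rational sections of the anticanonical sheaf on any normal variety birational
to $X$. Thus $\ord_E v$ is defined for every $v\in\Omega^{\otimes m}$ and
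every prime divisor $E$ on such a variety. Let $V_m\subset\Omega^{\otimes m}$
be the subspace of elements without poles on $X_\eta$, and put $V=V_1$. Then
$V_m\simeq H^0(X_\eta,-mK_{X_\eta})$, and $G$ acts on $V_m$ semilinearly over
$k(C)$.

The first result we need is due to Shokurov and Reid \cite{Re} in dimension
$3$, and its last sentence to Saint-Donat \cite{SD}. See
\cite[\S\S2--3]{JR} for these, and \cite{HW} for surfaces. The assertion on
the pair follows by inversion of adjunction.

\begin{thm}\label{t-elephant}
Let $X_0$ be a canonical Gorenstein Fano variety of dimension at most $3$ over
an algebraically closed field. Then $|-K_{X_0}|$ is non-empty and has no fixed
components, and $(X_0,D_0)$ is canonical for a general member $D_0$. If
$\dim X_0=3$, then $D_0$ is a K3 surface with Du Val singularities, on which
$|-K_{X_0}|$ cuts out a complete linear system. The pull-back of this system
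to the minimal resolution either is free, with general member an irreducible
curve of genus at least $2$, or has the form $|mP|+P_0$, where $|P|$ is an
elliptic pencil and the fixed curve $P_0$ is a section of it.
\end{thm}

\begin{thm}[Koll\'ar \cite{Ko86}, see {\cite[Theorem 6.3]{Fu}}]\label{t-tf}
Let $h\colon W\to C'$ be a surjective projective morphism from a non-singular
variety to a non-singular curve. Let $N$ be a divisor on $W$. Suppose that
$N-\Psi$ is $h$-semiample for some $\QQ$-divisor $\Psi$ with simple normal
crossing (snc) support and coefficients in $[0,1)$. Then the sheaves
$R^ih_*\OOO_W(K_W+N)$ are torsion-free.
\end{thm}

\begin{thm}[{\cite[1.4.2, 3.9.2]{BCHM}}]\label{t-mmp}
Let $(W,\Psi)$ be a $\QQ$-factorial klt pair, projective over $C$. If $\Psi$
is big and $K_W+\Psi$ is pseudo-effective over $C$, then the
$(K_W+\Psi)$-MMP over $C$ with scaling of an ample divisor ends with a pair
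whose log canonical class is semiample over $C$.
\end{thm}

\begin{thm}\label{t-pure}\leavevmode
\begin{enumerate}
\item \textup{(Reid, see \cite[\S5.3]{KM})} Let $P$ be a canonical Gorenstein
point of a threefold. If $P$ is not the center of a divisor of discrepancy
$0$, then it is at worst compound Du Val, hence a hypersurface singularity.
\item \textup{(\cite[X.3.4]{SGA2})} Let a Noetherian local ring be regular of
dimension at least $2$, or a complete intersection of dimension at least $3$.
Then every finite \'etale cover of its punctured spectrum extends to a finite
\'etale cover of its spectrum.
\end{enumerate}
\end{thm}

\section{Anticanonical lattices}\label{s2}

From now until the proof of Theorem \ref{thmA}, the field $k$ is algebraically
closed and $X_\eta$ is a canonical Gorenstein Fano variety of dimension
$1\le n\le3$. Fix a closed point $c\in C$. Let $R=\OOO_{C,c}$ and let $t$ be a
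local parameter. A \emph{divisor over $c$} is a divisorial valuation $E$ of
$k(X)$ whose center on $C$ is $c$. We put $m_E=\ord_E t$.

\begin{defin}
A \emph{lattice} is a finitely generated $R$-submodule $L\subset V$ that spans
$V$ over $k(C)$. For a divisor $E$ over $c$ we put
\[
a_E(L)=-\min_{v\in L}\ord_E v\in\mathbb Z.
\]
The lattice $L$ is \emph{negative} if $a_E(L)<0$ for some $E$ over $c$. It is
\emph{canonical} if $a_E(L)\ge0$ for all $E$ over $c$, with equality for at
least one $E$.
\end{defin}

The number $a_E(L)$ does not decrease when $L$ is enlarged, and
$a_E(tL)=a_E(L)-m_E$.

A \emph{resolution of $L$} is a projective resolution of singularities
$g\colon W\to X$ with two properties. First, the fiber $F$ of $W$ over $c$ has
snc support. Second, $L$ generates an invertible subsheaf of the constant
sheaf $\Omega$ on $W_R=W\times_C\Spec R$. This subsheaf is $\OOO(M)$, where
\begin{equation}\label{e-M}
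M=-K_W+B+Z,\qquad Z=\sum_{E\subset F}a_E(L)E,
\end{equation}
and $B$ is horizontal. The coefficient of $B$ at a horizontal divisor $E$ is
$-\min_{v\in V}\ord_Ev$, so $B$ does not depend on $L$. By Theorem
\ref{t-elephant}, $B$ is effective and exceptional over $X_\eta$. Hence
\begin{equation}\label{e-V}
H^0(W_\eta,-K_W+jB)=V\qquad\text{for all } j\ge1.
\end{equation}
For $v\in V\setminus\{0\}$, let $D_v=\dv(v)+B+Z$ be its divisor as a rational
section of $\OOO(M)$. Since $L$ generates $\OOO(M)$, for every $E$ over $c$ we
have
\begin{equation}\label{e-a}
a_E(L)=a(E,W)+\ord_E(B+Z),\qquad -\ord_Ev=a_E(L)-\ord_ED_v .
\end{equation}

\begin{lem}\label{l-bounded}
All negative lattices containing a given lattice $L$ lie in one lattice. In
particular, negative lattices satisfy the ascending chain condition.
\end{lem}

\begin{proof}
Take a resolution $W$ of $L$ and consider the lattice $\Lambda=H^0(W_R,M)$.
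We claim that there is a constant $\nu$ such that $\mult_xD_v\le\nu$ for all
$v\in\Lambda\setminus t\Lambda$ and all $x\in F$.

Write $F=\sum m_jE_j$, and let $D_v=D'+D''$, where $D'$ is horizontal and
$D''$ is vertical. Both parts are effective, and $D''\not\ge F$. Fix a very
ample divisor $H$ on $W$. The integers $D'\cdot E_j\cdot H^{n-1}$ are
non-negative, and their sum with weights $m_j$ equals $M\cdot F\cdot H^{n-1}$.
So they are bounded independently of $v$. For $x\in E_j$ we have
\[
\mult_xD'\le\mult_x(D'|_{E_j})\le D'\cdot E_j\cdot H^{n-1},
\]
which bounds the multiplicities of $D'$. The integers
$D''\cdot E_j\cdot H^{n-1}$ are bounded as well. By Zariski's lemma, they
determine $D''$ up to a rational multiple of $F$. Since $0\le D''\not\ge F$,
there are finitely many possibilities for $D''$. This proves the claim.

It follows that $(W,\frac1\nu D_v)$ is lc along $F$, that is,
$\ord_ED_v\le\nu(a(E,W)+1)$ for all $E$ over $c$. Choose $q>0$ with
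$Z\ge-qF$. Suppose that $L'\supset L$ and $a_E(L')<0$. Then $a_E(L)\le-1$, so
\eqref{e-a} gives $a(E,W)+1\le qm_E$. Every non-zero element of $L'$ has the
form $t^{-p}v$ with $v\in\Lambda\setminus t\Lambda$, and
\[
0>a_E(L')\ge pm_E+a_E(L)-\ord_ED_v\ge(p-q-\nu q)m_E .
\]
Thus $p<q(\nu+1)$, a bound independent of $L'$.
\end{proof}

\begin{defin}
The \emph{adjoint} of two lattices $L$ and $L'$ is
\[
L*L'=\{v\in V : -\ord_Ev\le a_E(L)+a_E(L')\text{ for all $E$ over $c$}\}.
\]
\end{defin}

Let $W$ be a common resolution of $L$ and $L'$. Let $M,Z$ and $M',Z'$ be the
corresponding divisors in \eqref{e-M}. Then $K_W+M+M'=-K_W+2B+Z+Z'$, and
\begin{equation}\label{e-adj}
L*L'=H^0(W_R,K_W+M+M').
\end{equation}
Indeed, the inclusion $\subset$ follows from \eqref{e-V}. Conversely, a
section $v$ on the right lies in $V$, and for every $E$ over $c$ it satisfies
\[
-\ord_Ev\le a(E,W)+\ord_E(2B+Z+Z')\le a_E(L)+a_E(L')
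\]
by \eqref{e-a}, because $a(E,W)\ge0$. In particular, $L*L'$ is a lattice.

\section{Canonical lattice}\label{s3}

We start with a fact on fibered surfaces. More precise results on the fixed
part of the canonical system of a fiber were obtained by Konno \cite{Kon}.

\begin{lem}\label{l-surface}
Let $h\colon S\to C'$ be a projective morphism with connected fibers from a
non-singular surface onto a non-singular affine curve. Suppose that either the
general fiber has genus at least $2$, or it has genus $1$ and $h$ has a
section. Then for every fiber $\Phi$ some section of $\omega_S$ is non-zero at
some point of $\Phi$.
\end{lem}

\begin{proof}
We may contract $(-1)$-curves in the fibers, and so assume that $K_S$ is
$h$-nef. Let $\lambda$ be the log canonical threshold of $\Phi$. The
multiplier ideal $\mathscr J$ of $(S,\lambda\Phi)$ defines a non-empty reduced
subscheme $N\subset\Phi$. For a log resolution $\mu\colon S'\to S$, the Leray
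spectral sequence gives an embedding
\[
R^1h_*(\omega_S\otimes\mathscr J)\subset
R^1(h\mu)_*\OOO_{S'}(K_{S'}-\lfloor\lambda\mu^*\Phi\rfloor).
\]
The sheaf on the right is torsion-free by Theorem \ref{t-tf}, applied with
$\Psi$ the fractional part of $\lambda\mu^*\Phi$. Since $N$ lies in a fiber,
it follows that $H^0(S,\omega_S)\to H^0(N,\omega_S|_N)$ is surjective. It
remains to see that the target is non-zero.

This is clear if $N$ has an isolated point. Otherwise $N$ is a reduced curve,
and
\[
\chi(\omega_S|_N)=\tfrac12(K_S\cdot N-N^2).
\]
This number is positive unless $K_S\cdot N=N^2=0$. In that case $\Phi$ is a
multiple of $N$ by Zariski's lemma, and the genus is $1$. As $h$ has a
section, $\Phi=N$. Then $\omega_S|_N\simeq\omega_\Phi$ has a non-zero section.
\end{proof}

\begin{proposition}\label{p-nonvan}
Let $W$ be a common resolution of lattices $L$ and $L'$. Then some section of
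$K_W+M+M'$ on $W_R$ is non-zero at some point of $F$.
\end{proposition}

\begin{proof}
If $n<3$, put $\Pi=(\PP^1)^{3-n}$. Replace $X$ and $W$ by their products with
$\Pi$, and tensor both lattices with $H^0(\Pi,-K_\Pi)$. This replaces
$\OOO(K_W+M+M')$ by its external product with $\OOO(-K_\Pi)$. So it is enough
to treat $n=3$.

We work over a small affine neighborhood of $c$. Let $D\in|M'|$ be given by a
general $k$-linear combination of a basis of $L'$. Let $S\in|M|_D|$ be given
by a general $k$-linear combination of a basis of $L$. Both systems are free.
Hence $D$ is a non-singular threefold, $S$ is a non-singular surface, and we
may assume that all their components dominate the base. The $k$-linear
combinations of a basis of $V$ are Zariski dense in
$V\otimes\overline{k(C)}$. Therefore $D_\eta$ is a resolution of a K3 surface
$D_0\in|-K_{X_\eta}|$ as in Theorem \ref{t-elephant}, and $S_\eta$ is a
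general member of the moving part of the system described there.

We claim that both restriction maps
\[
H^0(W,K_W+M+M')\xrightarrow{\ \alpha\ }H^0(D,K_D+M|_D)
\xrightarrow{\ \beta\ }H^0(S,K_S)
\]
are surjective. Their cokernels embed in $H^1(W,K_W+M)$ and $H^1(D,K_D)$,
which are torsion-free over the base by Theorem \ref{t-tf}. So it suffices to
check surjectivity on the generic fiber. For $\beta$ it follows from
$H^1(D_\eta,K_{D_\eta})=0$. On the generic fiber the source of $\alpha$ is
$V$, and its kernel $H^0(W_\eta,B)$ has dimension $1$. Further, $M$ is the
moving part of $g^*|-K_{X_\eta}|$, and $K_{D_\eta}$ is represented by an
effective divisor exceptional over $D_0$. Hence the target has dimension at
most $h^0(D_0,-K_{X_\eta}|_{D_0})=\dim V-1$. This proves the claim.

Let $S_1$ be a connected component of $S$, and let $h\colon S_1\to C'$ be the
Stein factorization of its map to the base. By Theorem \ref{t-elephant},
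either the general fiber of $h$ has genus at least $2$, or it has genus $1$
and meets the fixed curve $P_0$ in one point. In the second case $h$ has a
section, because $P_0$ is defined over $k(C)$. By Lemma \ref{l-surface}, some
section of $K_S$ is non-zero at a point over $c$. We lift it by $\beta$ and
$\alpha$.
\end{proof}

In the next theorem the group is allowed to act non-trivially on $k$, so that
Galois groups are included.

\begin{thm}\label{t-lattice}
Let a group act on the scheme $X_\eta$, preserving the subrings $k$ and $R$ of
$k(X)$. If there is an invariant lattice, then there is an invariant canonical
lattice.
\end{thm}

\begin{proof}
Multiplying an invariant lattice by a high power of $t$ gives an invariant
negative lattice. By Lemma \ref{l-bounded}, there is a maximal invariant
negative lattice $L$. Fix $E_0$ with $a_{E_0}(L)<0$.

Suppose that no invariant lattice is canonical. Then every invariant lattice
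$L'\supsetneq L$ satisfies $a_E(L')\ge1$ for all $E$ over $c$. Such lattices
exist, for instance $t^{-1}L$. Choose one for which $a_{E_0}(L')$ is minimal.

The lattice $L*L'$ is invariant and contains $L$, by its definition. Regard a
non-zero $v\in L$ as a section of $K_W+M+M'$. Its divisor is $D_v+B+Z'$, which
contains every component of $F$. Hence $L*L'\ne L$ by \eqref{e-adj} and
Proposition \ref{p-nonvan}. But
\[
a_{E_0}(L*L')\le a_{E_0}(L)+a_{E_0}(L')<a_{E_0}(L'),
\]
which contradicts the choice of $L'$.
\end{proof}

\section{Gorenstein model}\label{s4}

Let $\LLL$ be a coherent subsheaf of the constant sheaf $V$ on $C$ whose stalk
at every closed point is a canonical lattice. We call a divisor $E$ over a
point $c$ \emph{crepant} if $a_E(\LLL_c)=0$. Let $\AAA_m\subset V_m$ be the
sheaf on $C$ with stalks
\[
(\AAA_m)_c=\{v\in V_m:\ord_Ev\ge0\text{ for all crepant $E$ over $c$}\}.
\]

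\begin{thm}\label{t-model}
The algebra $\AAA=\bigoplus_{m\ge0}\AAA_m$ is finitely generated, and
$Y=\Proj_C\AAA$ is a Gorenstein model of $X_\eta$. If $\LLL(A)$ is globally
generated, then its general section defines a normal member of
$|-K_Y+\sigma^*A|$ with canonical singularities.
\end{thm}

\begin{proof}
Take a resolution $W\to X$ on which $\LLL$ generates an invertible sheaf
$\OOO(M)$. As in \eqref{e-M}, we have $K_W+M=\Delta$ with $\Delta=B+Z$, where
$Z$ now collects the contributions of all fibers. The divisor $\Delta$ is
effective. By \eqref{e-a}, the crepant divisors are exactly the vertical prime
divisors of $W$ that are not components of $\Delta$. Every fiber contains one.
We use the letter $A$ also for the pull-backs of $A$. The sections of
$\LLL(A)$ define a free subsystem $\mathscr H\subset|M+A|$.

\smallskip
\emph{Step 1. Construction of the model.}
Let $\Theta$ be the sum of the horizontal prime divisors of $W$ that are
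exceptional over $X_\eta$. We may assume that $\Theta$ is snc. For general
$D_1,D_2\in\mathscr H$ put $\Psi=\frac12(D_1+D_2+\Theta)$. The pair $(W,\Psi)$
is klt. The divisor $\Psi$ is big over $C$, because on $W_\eta$ the pull-back
of $-K_{X_\eta}$ is the sum of $M$ and an effective divisor supported on
$\Theta$. Over $C$ we have
\[
K_W+\Psi\sim_\QQ N:=\Delta+\tfrac12\Theta\ge0 .
\]
Theorem \ref{t-mmp} gives a $\QQ$-factorial klt pair $(Y_1,\Psi_1)$ on which
the image $N_1$ of $N$ is semiample over $C$. This MMP contracts only
components of $N$. On the generic fiber $N$ is exceptional over $X_\eta$, so
it has Iitaka dimension $0$. Hence $N_1$ is vertical. Being nef over $C$, it
is a rational combination of whole fibers. Every fiber of $Y_1$ contains a
crepant divisor, which is not a component of $N_1$. Therefore $N_1=0$.

Thus the prime divisors of $Y_1$ are exactly the prime divisors of $X_\eta$
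and the crepant divisors. Moreover,
$K_{Y_1}+(1+\epsilon)\Psi_1\sim_\QQ-\epsilon K_{Y_1}$ over $C$. For small
$\epsilon>0$ we apply Theorem \ref{t-mmp} to $(Y_1,(1+\epsilon)\Psi_1)$. The
image of $\mathscr H$ is a subsystem of $|-K_{Y_1}+A|$ without fixed
components, so this MMP contracts no divisors. We obtain a $\QQ$-factorial
variety $Y'$ with the same prime divisors as $Y_1$, such that $-K_{Y'}$ is
semiample and big over $C$.

The anticanonical algebra of $Y'$ over $C$ is $\AAA$. So $\AAA$ is finitely
generated, $Y_\eta=\Proj\bigoplus V_m=X_\eta$, and $-K_Y$ is ample over $C$.
There is a birational morphism $h\colon Y'\to Y$ with $K_{Y'}=h^*K_Y$. In
particular, $K_{Y'}$ is Cartier along the generic fiber.

\smallskip
\emph{Step 2. The anticanonical divisor.}
Replace $W$ by a higher resolution, so that there is a morphism
$f\colon W\to Y'$. Since $Y'$ is $\QQ$-factorial, $\Exc(f)$ is a divisor. By
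Step 1, $\Delta$ is $f$-exceptional and contains every vertical
$f$-exceptional prime divisor.

Fix $c\in C$ and let $F$ be the fiber of $W$ over $c$. A general
$D_W\in\mathscr H$ is non-singular. It contains no component of
$F\cup\Exc(f)$, and no component of the intersection of two such components.
Put $D=f_*D_W$. Then $K_{Y'}+D\sim A$ is Cartier, and
\[
K_W+D_W=f^*(K_{Y'}+D)+\Delta .
\]
Hence $(Y',D)$ and $Y'$ are canonical, and $D$ is normal by \cite[5.51]{KM}.
Restricting to $D_W$ we get
\[
K_{D_W}=f^*(K_D+\Diff_D)+\Delta|_{D_W}.
\]
The different $\Diff_D$ is effective and equals $-f_*(\Delta|_{D_W})$, so it
is zero. Thus $D$ is canonical and Gorenstein. Also, $Y'$ is non-singular at
the codimension $1$ points of $D$, by \cite[16.6]{FA}.

We claim that no exceptional divisor over $D$ with center over $c$ has
discrepancy $0$. Such a divisor would be a prime divisor $Q\subset D_W$
contained in $F\cap\Exc(f)$ and not contained in $\Delta$. By the choice of
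$D_W$, only one component of $F\cup\Exc(f)$ contains $Q$. This component is
both vertical and $f$-exceptional, so it lies in $\Delta$. This contradiction
proves the claim.

It follows that $D$ is non-singular at its codimension $2$ points over $c$,
since a Du Val singularity has an exceptional divisor of discrepancy $0$. If
$n=3$, then Theorem \ref{t-pure}(1) shows that the closed points of $D$ over
$c$ are at worst hypersurface singularities.

\smallskip
\emph{Step 3. The index.}
Let $P\in Y'$ be a closed point over $c$, and let $r$ be the index of $K_{Y'}$
at $P$. If $P\notin D$, then $r=1$ because $K_{Y'}+D$ is Cartier. Let
$P\in D$, and take the index one cover $p\colon\widetilde Y\to Y'$ near $P$,
see \cite[5.19]{KM}. It has degree $r$, it is \'etale wherever $K_{Y'}$ is
Cartier, and $p^{-1}(P)$ is a single point. Put $\widetilde D=p^{-1}(D)$. The
pair $(\widetilde Y,\widetilde D)$ is plt by \cite[5.20]{KM}, so
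$\widetilde D$ is normal.

Consider the cover $\widetilde D\to D$ over $\Spec\OOO_{D,P}$. It is \'etale
over the generic fiber by Step 1, and in codimension at most $1$ by Step 2.
Now apply Theorem \ref{t-pure}(2), first to the codimension $2$ points over
$c$ and then, if $n=3$, to $P$. Since $\widetilde D$ is normal, we conclude
that the cover is \'etale. It has degree $r$ and one point over $P$, so $r=1$.

As $c$ was arbitrary, $K_{Y'}$ is Cartier. By the base point free theorem,
$-mK_{Y'}$ is free over $C$ for all large $m$. Hence $K_Y$ is Cartier too.
Since $h$ is crepant, both $Y$ and $(Y,h_*D)$ are canonical. By adjunction,
$h_*D$ is normal and canonical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Pass to the algebraic closure $\bar k$ and put
$\Gamma=G\times\operatorname{Gal}(\bar k/k)$. The subsheaf
$\pi_*\OOO_X(-K_X)\subset V$ is $\Gamma$-invariant. On a resolution of this
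subsheaf the divisor $Z$ meets only finitely many fibers. So by \eqref{e-a}
its stalks are canonical lattices outside a finite $\Gamma$-invariant set.

In each orbit of this set choose a point $c$. By Theorem \ref{t-lattice},
there is a canonical lattice at $c$ that is invariant under the stabilizer of
$c$. Replace the stalks along the orbit by the translates of this lattice. We
obtain a $\Gamma$-invariant coherent subsheaf $\LLL\subset V$ whose stalks are
all canonical.

The corresponding algebra $\AAA$ is $\Gamma$-invariant. By Galois descent it
is defined over $k$, and $G$ acts on it. Hence the model $Y$ of Theorem
\ref{t-model} is a $G$-model defined over $k$. Finally, $k$ is infinite, so
the general section in that theorem can be chosen over $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
For (1), take an equivariant resolution of $Y$ that is an isomorphism over the
non-singular locus, and run the $G$-MMP over $Y$, see \cite{Pr}. Since $Y$ is
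canonical, the result is a $G\QQ$-factorial terminal variety that is crepant
over $Y$ and has the same generic fiber.

In (2), the divisor $-K_Y$ is Cartier and has degree $1$ on every geometric
fiber. So the fiber is irreducible and generically reduced. It is
Cohen--Macaulay, hence reduced. If $\Pic(X_\eta)^G$ has rank $1$, then a
multiple of any invariant Weil divisor is linearly equivalent to an integral
combination of $K_Y$ and fibers. Such a combination is Cartier.
\end{proof}

\section{Fibers of dimension at least four}\label{s5}

In this section $k=\CC$ and $n\ge4$. Let
\[
S=\{w^2=z^3+f_4(x,y)z+f_6(x,y)\}\subset\PP(1,1,2,3)
\]
be a non-singular del Pezzo surface of degree $1$ with $f_4$ and $f_6$
coprime. Then every member of $|-K_S|$ is integral and at worst nodal. The
Bertini involution $\tau_S\colon w\mapsto-w$ fixes the non-singular curve
$Z_S=\{w=0\}\in|-3K_S|$ pointwise. It fixes $x,y$ and changes the sign of the
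Poincar\'e residue, so it acts on $H^0(S,-K_S)$ by $-1$.

The following lemma is well known.

\begin{lem}\label{l-dp1}
Let $\Theta\sim_\QQ-K_S$ be effective. If $(S,\Theta)$ is not klt, then
$\Theta\in|-K_S|$. In particular, $(S,\Theta)$ is always lc.
\end{lem}

\begin{proof}
Let $P$ be a non-klt point, and take $Q\in|-K_S|$ through $P$. Assume that
$\Theta\ne Q$. Then $\Theta=bQ+(1-b)\Theta'$, where $0\le b<1$ and
$\Theta'\sim_\QQ-K_S$ is effective and does not contain $Q$. Since $(S,Q)$ is
lc, $(S,\Theta')$ is not klt at $P$. But $\mult_P\Theta'\le\Theta'\cdot Q=1$.
So by \cite[4.5]{KM} some component $Q'\ni P$ of $\Theta'$ has coefficient at
least $1$. Comparing degrees gives $\Theta'=Q'\in|-K_S|$. The curves $Q$ and
$Q'$ are transversal at $P$, so $b=0$.
\end{proof}

If $n=4$, let $(T,\tau_T,Z_T)$ be a second copy of $(S,\tau_S,Z_S)$. If
$n\ge5$, let $T$ be a double cover of $\PP^{n-2}$ branched in a general
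hypersurface of degree $2(n-2)$. Let $\tau_T$ be the covering involution and
$Z_T$ the ramification divisor. In both cases $T$ is a non-singular Fano
variety, and $Z_T\in|-eK_T|$ with $e\ge3$. Moreover,
\begin{equation}\label{e-T}
(T,\Theta)\text{ is lc for every effective }\Theta\sim_\QQ-K_T .
\end{equation}
For $n=4$ this is Lemma \ref{l-dp1}. For $n\ge5$ it is a theorem of Pukhlikov
\cite[Theorem 2(ii)]{Pu}.

Let $s$ be a coordinate on $\PP^1$, and put
\[
X=(T\times S\times\PP^1)/\langle\iota\rangle,\qquad
\iota=(\tau_T,\tau_S,s\mapsto-s).
\]
The function $t=s^2$ defines a morphism $X\to\PP^1$. Its generic fiber is a
form of $T\times S$, so it is a non-singular Fano variety of dimension $n$. We
will show that it has no Gorenstein model near $t=0$.

Put $U=S\times\Spec\CC[s]_{(s)}$ and let $S_0$ be its closed fiber. Call a
divisor $E$ over $U$, or over $T\times U$, \emph{inertial} if $\ord_Es=1$, the
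involution $\iota$ preserves $E$, and $\iota$ acts trivially on the function
field of $E$.

\begin{lem}\label{l-U}
Let $\Theta\sim_\QQ-K_U$ be an effective $\QQ$-divisor that does not contain
$S_0$. Then $(U,S_0+\Theta)$ is lc, and every inertial divisor has positive
log discrepancy with respect to this pair.
\end{lem}

\begin{proof}
The pair is lc by Lemma \ref{l-dp1} and inversion of adjunction. Suppose that
an inertial divisor $E$ has log discrepancy $0$. Since $S_0$ is not inertial,
$E$ is exceptional, and
\[
\theta:=\ord_E\Theta=a(E,U)
\]
is a positive integer. The pair is not plt, so $\Theta|_{S_0}$ is a curve
$Q\in|-K_S|$ by Lemma \ref{l-dp1}. We first replace $\Theta$ by an
anticanonical divisor.

Choose a rational $\lambda\in(1,2)$ with
$\lfloor\lambda\theta\rfloor=2\theta-1$. Let $\mu\colon U'\to U$ be a log
resolution of $(U,S_0+\Theta)$ that contains $E$, and let $S'$ be the strict
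transform of $S_0$. Put
\[
N=\mu^*(-K_U)+K_{U'/U}-\lfloor\lambda\mu^*\Theta\rfloor-(\mu^*S_0-S').
\]
Numerically, $N-S'-K_{U'}$ is the sum of the fractional part of
$\lambda\mu^*\Theta$ and the relatively nef and big divisor
$(2-\lambda)\mu^*(-K_U)$. So $H^1(U',N-S')=0$ by Kawamata--Viehweg vanishing.
We have
\[
N|_{S'}=\mu^*(-K_S)+K_{S'/S}-\lfloor\lambda\mu^*Q\rfloor .
\]
Since $(S,(\lambda-1)Q)$ is klt, the equation of $Q$ gives a section of
$N|_{S'}$. Lift it to $U'$ and push it down to $U$. We obtain
$v\in H^0(U,-K_U)$ such that
\[
\dv(v)|_{S_0}=Q,\qquad
\ord_E\dv(v)\ge\lfloor\lambda\theta\rfloor+1-\theta=\theta .
\]
The involution changes the sign of $\partial_s$ and of every element of
$H^0(S,-K_S)$. Hence $v$ and $\iota v$ have the same restriction to $S_0$.
Replacing $v$ by $v+\iota v$, we may assume that $v$ is invariant. The pair
$(U,S_0+\dv(v))$ is lc, so $\ord_E\dv(v)=\theta=a(E,U)$. This means that $v$
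generates the anticanonical sheaf of $U'$ at the generic point of $E$.

As $E$ is inertial, there are local coordinates $s,y_1,y_2$ at a general point
of $E$ with $y_1,y_2$ invariant. Write
$v=\varphi\,\partial_s\wedge\partial_{y_1}\wedge\partial_{y_2}$. Then
$\varphi$ is a unit along $E$, and $\iota\varphi=-\varphi$. This is
impossible, because $\iota$ acts trivially on the function field of $E$.
\end{proof}

We pass to the product by the argument of \cite[\S1]{Pu}.

\begin{lem}\label{l-TU}
Let $\Theta=\frac1mD$, where $D\in|-mK_{T\times U}|$ does not contain
$T\times S_0$. Let $\widetilde E$ be a divisor over $T\times U$ with center in
$T\times S_0$. Then its log discrepancy with respect to
$(T\times U,T\times S_0+\Theta)$ is non-negative. It is positive if
$\widetilde E$ is inertial.
\end{lem}

\begin{proof}
The restriction of $\ord_{\widetilde E}$ to the function field of $U$ is
non-trivial. So it equals $b\ord_E$ for some $b>0$ and some divisor $E$ over
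$U$. If $\widetilde E$ is inertial, then so is $E$.

The divisor $D$ defines a rational map $U\dashrightarrow|-mK_T|$. Take a
resolution $\mu\colon U'\to U$ of this map that contains $E$, and let
$p\colon T\times U'\to U'$ be the projection. The pull-back of $\Theta$ has
the form $\Theta'+p^*\Theta''$, where both terms are effective and $\Theta'$
contains no fiber of $p$. Put $\Xi=\Theta''+\mu^*S_0-K_{U'/U}$. Then
$(T\times U',\Theta'+p^*\Xi)$ is the crepant pull-back of our pair.

We may assume that $E$ and the support of $\Xi$ lie in a reduced snc divisor
$\Xi^+$. By \eqref{e-T} and repeated inversion of adjunction,
$(T\times U',\Theta'+p^*\Xi^+)$ is lc. So the log discrepancy of
$\widetilde E$ is at least
\[
\ord_{\widetilde E}p^*(\Xi^+-\Xi)=b(1-\ord_E\Xi).
\]
For a general $x\in T$, the restriction $\Theta_x=\Theta|_{\{x\}\times U}$
satisfies the assumptions of Lemma \ref{l-U}, and $\mu^*\Theta_x\ge\Theta''$.
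Hence $1-\ord_E\Xi$ is at least the log discrepancy of $E$ with respect to
$(U,S_0+\Theta_x)$. Now apply Lemma \ref{l-U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $Y$ is a Gorenstein model of $X_\eta$. We work over
$R=\CC[t]_{(t)}$. Write the closed fiber of $X$ as $2F$, where $F$ is a prime
divisor, and put $a=a(F,Y)$. This is a non-negative integer. The quotient map
$T\times U\to X_R$ is \'etale in codimension $1$, and $F$ pulls back to
$T\times S_0$.

Choose $m$ such that $-mK_Y$ is relatively very ample, and put
$L=H^0(Y_R,-mK_Y)\subset V_m$. Then $m\,a(E,Y)=-\min_{v\in L}\ord_Ev$ for
every divisor $E$ over $0$. Hence for non-zero $v\in L$ the $\QQ$-divisor
\[
\Theta_v=\tfrac1m\dv_X(v)+aF
\]
is effective. For a given $E$ and a general $v\in L$, the divisor $\Theta_v$
does not contain $F$, and
\begin{equation}\label{e-Y}
a(E,Y)=a(E,X)+\tfrac12\,a\,m_E-\ord_E\Theta_v .
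\end{equation}
Let $\widetilde\Theta_v$ be the pull-back of $\Theta_v$ to $T\times U$.

First suppose that $a\ge1$. Let $E$ be a component of the closed fiber of $Y$.
By \eqref{e-Y}, its log discrepancy with respect to $(X,F+\Theta_v)$ is
\[
1-\tfrac12(a+1)m_E\le0 .
\]
Let $\widetilde E$ be a divisor over $T\times U$ lying above $E$. Its log
discrepancy with respect to $(T\times U,T\times S_0+\widetilde\Theta_v)$ is
the above number multiplied by the ramification index. By Lemma \ref{l-TU},
both numbers are zero, and so $m_E=1$. Since $t=s^2$, the ramification index
is then $2$, and $\widetilde E$ is inertial. This contradicts Lemma
\ref{l-TU}.

Thus $a=0$. Consider $\Sigma=Z_T\times Z_S\times\{0\}$. It has codimension $3$
in $T\times U$, it is fixed pointwise by $\iota$, and $\iota$ acts by $-1$ on
its normal bundle. The blow-up of $\Sigma$ gives a divisor $E$ over $X$ with
$a(E,X)=\frac12$ and
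$\ord_E\Theta_v=\frac12\mult_\Sigma\widetilde\Theta_v$.

A non-zero section of $-mK_S$ vanishes along $Z_S$ to order at most $m/3$. The
same holds for $-mK_T$ and $Z_T$. Choose bases of $H^0(S,-mK_S)$ and
$H^0(T,-mK_T)$ compatible with the filtrations by vanishing order. The leading
terms of their products are linearly independent. Hence a non-zero section of
$-mK_{T\times S}$ has multiplicity at most $2m/3$ along $Z_T\times Z_S$.
Restricting $\widetilde\Theta_v$ to $T\times S_0$, we find that
$\mult_\Sigma\widetilde\Theta_v\le\frac23$. Now \eqref{e-Y} gives
\[
\tfrac16\le a(E,Y)\le\tfrac12 .
\]
This is impossible, because $K_Y$ is Cartier.
\end{proof}

\begin{remark}\label{r-double}
The same formula shows that the fibers in Theorem \ref{thmA} cannot always be
made reduced. Let now $S$ be the double plane branched in the Klein quartic,
let $\tau$ be the covering involution, and let
$G=\mathrm{PSL}_2(\mathbb F_7)$. The quotient $X$ of $S\times\PP^1$ by
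$(\tau,s\mapsto-s)$ is a canonical Gorenstein del Pezzo fibration of degree
$2$ with a double fiber $2F$ over $t=0$.

Let $\Theta\sim_\QQ-K_S$ be effective and $G$-invariant, and let $\lambda<2$.
The non-klt locus of $(S,\lambda\Theta)$ contains no curve, because $\PP^2$
has no invariant curve of degree at most $3$. By Nadel vanishing it consists
of at most $h^0(S,-K_S)=3$ points. So it is empty, as $G$ has no orbits of
such length. Thus $(S,2\Theta)$ is lc.

Suppose that the fiber over $0$ of a Gorenstein $G$-model $Y$ has a component
$E$ with $m_E=1$. Define $a$, $L$ and $\Theta_v$ as above. Averaging
$\Theta_v$ over $G$ and applying inversion of adjunction, we get
$2\ord_E\Theta_v\le a(E,X)+\frac12$ for general $v$. Then \eqref{e-Y} gives
$a(E,X)+a\le\frac12$. Hence $a(E,X)=a=0$ and $\ord_E\Theta_v=0$. It follows
that the map defined by $L$ on $E$ factors through the center of $E$ on $X$.
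This center has dimension at most $1$ because $E\ne F$, which contradicts the
ampleness of $-K_Y$.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[AFK]{AFK} H.~Abban, M.~Fedorchuk, I.~Krylov, \emph{Stability of
fibrations over one-dimensional bases}, Duke Math. J. \textbf{171} (2022).

\bibitem[Al]{Al} V.~Alexeev, \emph{General elephants of $\QQ$-Fano 3-folds},
Compositio Math. \textbf{91} (1994).

\bibitem[Av]{Av} A.~Avilov, \emph{On standard models of conic fibrations over
a field of characteristic zero}, arXiv:1411.0142.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Co]{Co} A.~Corti, \emph{Del Pezzo surfaces over Dedekind schemes},
Ann. of Math. \textbf{144} (1996).

\bibitem[Fu]{Fu} O.~Fujino, \emph{Fundamental theorems for the log minimal
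model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[Gr]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.

\bibitem[HW]{HW} F.~Hidaka, K.~Watanabe, \emph{Normal Gorenstein surfaces with
ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981).

\bibitem[JR]{JR} P.~Jahnke, I.~Radloff, \emph{Gorenstein Fano threefolds with
base points in the anticanonical system}, Compos. Math. \textbf{142} (2006).

\bibitem[Ka]{Ka} M.~Kawakita, \emph{Inversion of adjunction on log
canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem[Ko86]{Ko86} J.~Koll\'ar, \emph{Higher direct images of dualizing
sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem[Ko92]{FA} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic
threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[Ko97]{Ko97} J.~Koll\'ar, \emph{Polynomials with integral
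coefficients, equivalent to a given polynomial}, Electron. Res. Announc.
Amer. Math. Soc. \textbf{3} (1997).

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Kon]{Kon} K.~Konno, \emph{Canonical fixed parts of fibred algebraic
surfaces}, Tohoku Math. J. \textbf{62} (2010).

\bibitem[Lo]{Lo} K.~Loginov, \emph{Standard models of degree $1$ del Pezzo
fibrations}, Mosc. Math. J. \textbf{18} (2018), 721--737.

\bibitem[Pr]{Pr} Yu.~Prokhorov, \emph{Equivariant minimal model program},
Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem[Pu]{Pu} A.~Pukhlikov, \emph{Birational geometry of Fano direct
products}, Izv. Math. \textbf{69} (2005), arXiv:math/0405011.

\bibitem[Re]{Re} M.~Reid, \emph{Projective morphisms according to Kawamata},
Warwick preprint, 1983.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces},
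Amer. J. Math. \textbf{96} (1974).

\bibitem[Sa]{Sa} V.~Sarkisov, \emph{On conic bundle structures}, Izv. Akad.
Nauk SSSR Ser. Mat. \textbf{46} (1982).

\end{thebibliography}

\end{document}
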